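\documentclass[a4paper,12pt]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},heightrounded,textwidth=455pt]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[itemize]{leftmargin=0.3in}
\setlist[enumerate]{leftmargin=0.45in}

\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}(#1)}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LOG}{\mathsf{L}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\mult}{\mathsf{mult}}
\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title[Isomorphism of circular-arc graphs]{On the isomorphism of circular-arc graphs -- optimal time, space, and Weisfeiler--Leman dimension}
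\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krawczyk proved that circular-arc graphs can be canonized in time linear in the number of vertices and edges.
We strengthen this theorem in three directions.
First, any arc model of an $n$-vertex graph can be turned into a canonical one in time $\Oh{n}$, whatever the number of edges.
Second, a canonical model can be computed from the graph in logarithmic space, so recognition and isomorphism of circular-arc graphs are $\LOG$-complete.
Third, the two-dimensional Weisfeiler--Leman algorithm identifies every circular-arc graph, so the Weisfeiler--Leman dimension of this class is exactly two.

The first two results come from a short description of all normalized models of a circular-arc graph by one two-dimensional poset, defined on the arcs and their complements.
\end{abstract}

\maketitle

\section{Introduction}
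\label{sec:introduction}

A graph is a \emph{circular-arc graph} if its vertices can be represented by arcs of a circle so that two vertices are adjacent exactly when their arcs meet.
If the arcs leave a point of the circle uncovered, the graph is an interval graph.
For interval graphs the isomorphism problem is understood from three points of view.
It can be solved in linear time~\cite{LB79}, it is complete for logarithmic space~\cite{KKLV11}, and it is solved by the two-dimensional Weisfeiler--Leman algorithm~\cite{EPT00}.

Circular-arc graphs have proved much harder.
The polynomial-time algorithm of Hsu~\cite{Hsu95} was refuted in~\cite{Curtis13}.
Eventually Krawczyk~\cite{Kra24} described all normalized models of a circular-arc graph $G=(V,E)$ and used this description to canonize $G$ in time $\Oh{|V|+|E|}$.
This leaves three questions.

The first concerns time.
A model of an $n$-vertex graph is a word of length $2n$, whereas the graph may have $\Theta(n^2)$ edges, and the algorithm of~\cite{Kra24} works with these edges explicitly.
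Isomorphism tests that take time $\Oh{n}$ on given models were known for subclasses, such as proper circular-arc graphs~\cite{LSS08,Curtis13}.

The second concerns space.
K\"obler, Kuhnert, and Verbitsky gave logspace canonization algorithms for proper~\cite{KKVproper} and for Helly~\cite{KKVhelly} circular-arc graphs.
Chandoo~\cite{Cha18} covered a larger class, which contains all circular-arc graphs with no induced $4$-cycle.
For the whole class he obtained space $\Oh{k+\log n}$, where $k$ counts certain ambiguous vertices~\cite{Cha16}.

The third concerns the Weisfeiler--Leman dimension.
A preprint of Nedela, Ponomarenko, and Zeman~\cite{NPZ19} states that the dimension of circular-arc graphs lies between $2$ and $5$.

\subsection{Our results}
We answer all three questions.
An algorithm computes \emph{canonical models} if it outputs a model of the input graph, together with the assignment of arcs to vertices, and isomorphic graphs receive the same model.
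Running times refer to the word RAM with words of $\Theta(\log n)$ bits, as in~\cite{Kra24}.

\begin{theorem}
\label{thm:time}
Given any model of an $n$-vertex circular-arc graph, a canonical model of this graph can be computed in time $\Oh{n}$.
In particular, whether two given models represent isomorphic graphs can be decided in time $\Oh{n}$.
\end{theorem}

A model can be found in time $\Oh{|V|+|E|}$~\cite{McC03}, so Theorem~\ref{thm:time} implies the canonization and isomorphism theorems of~\cite{Kra24}.
Our proof does not use the results of that paper.

\begin{theorem}
\label{thm:space}
There is a logspace algorithm that decides whether a given graph is a circular-arc graph and, if it is, computes a canonical model.
Recognition and isomorphism of circular-arc graphs are $\LOG$-complete.
\end{theorem}

The two bounds are attained by two different implementations of one procedure.
The last theorem shows that isomorphism can also be tested without constructing any model.

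\begin{theorem}
\label{thm:wl}
The two-dimensional Weisfeiler--Leman algorithm distinguishes every circular-arc graph from every graph not isomorphic to it.
The Weisfeiler--Leman dimension of the class of circular-arc graphs is exactly $2$.
\end{theorem}

\medskip
The rest of the paper is arranged as follows:
\begin{itemize}
\item Section~\ref{sec:preliminaries} fixes notation and states the known results we use.
\item Section~\ref{sec:normalized} defines normalized models and normalizes a model in time $\Oh{n}$.
\item Section~\ref{sec:related} compares our method with earlier work.
\item Section~\ref{sec:structure} describes all normalized models by a tree, and Section~\ref{sec:construction} constructs this tree.
\item Section~\ref{sec:canonization} proves Theorems~\ref{thm:time} and~\ref{thm:space}.
\item Section~\ref{sec:wl} proves Theorem~\ref{thm:wl}. It can be read on its own.
\end{itemize}

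\section{Preliminaries}
\label{sec:preliminaries}

We write $N[v]$ for the closed neighbourhood of a vertex $v$, and we call the vertices outside $N[v]$ the \emph{non-neighbours} of $v$.
A vertex is \emph{universal} if it has no non-neighbour, and $u,v$ are \emph{twins} if $N[u]=N[v]$.
A graph is \emph{reduced} if it has no universal vertex and no two distinct twins.
Deleting the universal vertices and keeping one vertex of each twin class makes any graph reduced.
We write $\mult(v)$ for the size of the twin class represented by~$v$.

An arc runs clockwise from its \emph{start} to its \emph{end}.
In a \emph{model} all endpoints are distinct, and the model is given by the word listing them in clockwise order.
The reverse of a linear or circular order $\gamma$ is denoted by $\gamma^R$.
An \emph{interval} of $\gamma$ is a non-empty set of consecutive elements.

\subsection{Pairs of linear orders}
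Let $\lambda,\mu$ be linear orders of a set $U$.
The pair $(\lambda,\mu)$ \emph{represents} the poset in which $a<b$ if $a$ precedes $b$ in $\lambda$ and follows $b$ in $\mu$.
A \emph{common interval} is an interval of both orders.
It is \emph{strong} if every other common interval contains it, is contained in it, or is disjoint from it.
The strong common intervals form a rooted tree whose leaves are the elements of $U$.
At an inner node $t$, the two orders induce orders $\lambda_t,\mu_t$ of the children.
We call $t$ \emph{positive} if $\lambda_t=\mu_t$, \emph{negative} if $\lambda_t=\mu_t^R$, and \emph{prime} otherwise.
We put
\begin{equation}
\label{eq:Pi}
\Pi(t)=
\begin{cases}
\{(\gamma,\gamma):\gamma\text{ is an order of the children of }t\} & \text{if $t$ is positive},\\
\{(\lambda_t,\mu_t)\} & \text{if $t$ is negative},\\
\{(\lambda_t,\mu_t),\ (\mu_t^R,\lambda_t^R)\} & \text{if $t$ is prime}.
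\end{cases}
\end{equation}

\begin{theorem}[\cite{DM41,Gal67,BCMR08}]
\label{thm:two_orders}
Let $(\lambda,\mu)$ represent a poset $P$.
\begin{enumerate}
\item The tree of strong common intervals is the modular decomposition tree of the comparability graph of $P$.
Its positive, negative, and prime nodes are the parallel, serial, and prime modules, respectively.
\item The pairs representing $P$ are exactly those obtained by choosing a member of $\Pi(t)$ independently at every inner node $t$.
In particular, the sets $\Pi(t)$ depend only on $P$.
\item Given $\lambda$ and $\mu$, the tree and all the orders $\lambda_t,\mu_t$ can be computed in time $\Oh{|U|}$.
\end{enumerate}
\end{theorem}

Statements (1) and (3) are in~\cite{BCMR08}.
For (2), the pairs representing $P$ correspond to the transitive orientations of its incomparability graph~\cite{DM41}, and these are described by Gallai's theorem~\cite{Gal67}.

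\subsection{Isomorphism of trees}
We consider rooted trees with $\Oh{n}$ nodes, coloured by tuples of bounded length whose entries are integers of absolute value $\Oh{n}$.

\begin{theorem}[\cite{AHU74,Lin92}]
\label{thm:ranks}
In time $\Oh{n}$, and also in logarithmic space, one can give each node $t$ of such a tree a positive integer $\rank(t)=\Oh{n}$ so that:
\begin{enumerate}
\item isomorphisms between coloured trees preserve ranks,
\item two nodes of the same depth have equal ranks if and only if the coloured subtrees rooted at them are isomorphic.
\end{enumerate}
\end{theorem}

Colours cause no difficulty.
The linear-time algorithm renumbers them within each level by one radix sort, and the logspace algorithm encodes them by small attached trees.

\section{Normalized models and their sides}
\label{sec:normalized}

Let $G=(V,E)$ be a reduced graph.
Each vertex $v$ has two \emph{sides}, $v^+$ and $v^-$.
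Let $W$ be the set of all sides, and let $\iota$ be the involution of $W$ that exchanges $v^+$ and $v^-$ for every $v$.
In a model, $v^+$ stands for the arc of $v$, and $v^-$ stands for the other arc with the same endpoints.
We define a relation $\sqsubset$ on $W$ in terms of $G$ alone.
For distinct $u,v\in V$ we put:
\begin{itemize}
\item $u^+\sqsubset v^+$ and $v^-\sqsubset u^-$ if $N[u]\subseteq N[v]$,
\item $u^+\sqsubset v^-$ if $uv\notin E$,
\item $u^-\sqsubset v^+$ if $uv\in E$ and $N[w]\subseteq N[v]$ for every non-neighbour $w$ of $u$.
\end{itemize}
In every model of $G$, a proper inclusion $a\subset b$ between sides clearly implies $a\sqsubset b$.

\begin{definition}
A model of $G$ is \emph{normalized} if $a\sqsubset b$ implies $a\subset b$ for all sides $a,b$.
\end{definition}

This restates the notion of Tucker~\cite{Tuc80} and Hsu~\cite{Hsu95}, who showed that normalized models exist.
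We need to find one without looking at the edges.

\begin{lemma}
\label{lem:normalization}
Given a model of an $n$-vertex graph, one can compute in time $\Oh{n}$ its universal vertices, its twin classes, and a normalized model of the reduced graph.
\end{lemma}

\begin{proof}
Place the endpoints at the integer points of a circle of length $\ell=2n$.
During the proof arcs are open and may share endpoints, and we identify vertices with their arcs.
Two open arcs meet if and only if one of them starts at the start of the other or inside the other.

In the first round we delete the universal vertices and, for all remaining $v$ simultaneously, move the end of $v$ clockwise to the first start of a non-neighbour of $v$.
No start moves, and no arc acquires the start of a non-neighbour, so no edge is created.
The second round is the mirror image of the first: each start moves counterclockwise to the first end of a non-neighbour.
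A start that already coincides with the end of a non-neighbour does not move.
Hence, after both rounds,
\begin{equation}
\label{eq:tight}
\text{at each endpoint of each arc $v$, some non-neighbour of $v$ abuts $v$.}
\end{equation}

Here is how to perform the first round; the second is symmetric.
Lift each arc $v$ to an interval $(s_v,e_v)$ with $0\leq s_v<\ell$, and add a copy shifted by $\ell$.
For each $v$ we need the least start $\geq e_v$ among the intervals with end $\leq s_v+\ell$.
The vertex $v$ is universal exactly when there is none.
Keep the intervals in a list sorted by their starts, and process the vertices by decreasing~$s_v$.
Before processing $v$, delete the intervals with end $>s_v+\ell$.
Then $v$ asks for the first undeleted entry at or after a given position.
This is the union--find problem on a fixed path, which takes total time $\Oh{n}$ by~\cite{GT85}.
All sorting is done by radix sort.

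Property~\eqref{eq:tight} has two consequences.

(a) \emph{If $N[u]\subseteq N[v]$, then $u\subseteq v$.}
Indeed, $u$ meets $v$ and avoids the non-neighbours that abut $v$.
In particular, two vertices are twins if and only if their arcs are equal.
We find the twin classes by radix sort and keep one arc of each class.

(b) \emph{If $u^-\sqsubset v^+$, then the complement of $u$ lies in the closure of $v$, and $|u|+|v|>\ell$.}
Let $w_1,w_2$ be non-neighbours of $u$ that abut it at its two endpoints.
By (a), both lie in~$v$.
So the complement of $v$ lies either in the closure of $u$, or between $w_1$ and $w_2$ in the complement of $u$.
In the second case a non-neighbour $w$ of $v$ would also be a non-neighbour of $u$, contrary to $N[w]\subseteq N[v]$.
The first case is equivalent to the claimed inclusion.
The inequality follows because $u$ and $v$ meet.

Finally, move both endpoints of each arc $v$ outwards by the signed distance
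$$\delta_v=\frac{|v|-\ell/2-1/4}{4\ell}\in\left(-\tfrac18,\tfrac18\right).$$
Distinct arcs with a common start or a common end have different lengths.
Also, $\delta_u+\delta_v$ is never zero, and it is positive exactly when $|u|+|v|>\ell$.
Thus all endpoints become distinct.
Arcs that met still meet.
Two abutting arcs now overlap at their common point only if $|u|+|v|>\ell$, in which case they met already.
So the graph is unchanged.
An inclusion $u\subsetneq v$ persists because $\delta_u<\delta_v$.
In the situation of (b), the complement of $u$ now lies in $v$ because $\delta_u+\delta_v>0$.
Hence the model is normalized, and one more radix sort produces its word.
\end{proof}

\section{Related work}
\label{sec:related}

Spinrad~\cite{Spi88} related the models of co-bipartite circular-arc graphs to two-dimensional posets.
Hsu~\cite{Hsu95} proposed to treat all circular-arc graphs through the modular decomposition of the \emph{overlap graph}, in which two vertices are adjacent if the chords spanned by their arcs cross.
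Krawczyk~\cite{Kra24} carried this programme out.
The fact that one tree of linear size describes all normalized models is due to him, and so is canonization by means of such a tree.
The last stage of his algorithm, which starts from the tree, already takes time $\Oh{n}$.
The main difficulty in~\cite{Kra24} is that the overlap graph is a circle graph which need not be a permutation graph, so Theorem~\ref{thm:two_orders} does not apply to it.

We do not use the overlap graph.
We order the $2n$ sides around the circle twice, by their starts and by their ends, and we cut both orders at the same side.
The resulting poset turns out not to depend on the model, and Theorem~\ref{thm:two_orders} applies to it directly.

The ingredients of this construction have precedents.
Replacing arcs by their complements is the basis of McConnell's recognition algorithm~\cite{McC03} and of the flip sets of Chandoo~\cite{Cha18}.
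Francis, Hell, and Stacho~\cite{FHS15} pair each arc with a complementary one.
Cutting two circular orders at a common element corresponds to the switching by which Rotem and Urrutia~\cite{RU82} reduce circular permutation graphs to permutation graphs; see~\cite{MRS22} for its combination with modular decomposition.
Our canonization of the tree follows the usual pattern of~\cite{LB79,KKLV11,Kra24}.

The proof of Theorem~\ref{thm:wl} removes the fibers of a coherent configuration one at a time, a strategy also used in~\cite{EPT00,NPZ19}.
The observation that the arcs of a twin-free fiber are not nested appears in~\cite{NPZ19}, where two vertices are individualized first.
We avoid individualization by running the induction over a larger class of structures, which is closed under quotients.

\section{The structure of normalized models}
\label{sec:structure}

Let $G=(V,E)$ be a non-empty reduced circular-arc graph, so that $|W|\geq4$.
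In a model, each endpoint is the start of exactly one side and the end of exactly one side.
Let $\alpha$ and $\omega$ be the circular orders of $W$ by starts and by ends.
Since $a$ ends where $\iota a$ starts, we have $\omega=\iota\alpha$.
Conversely, every circular order $\alpha$ of $W$ defines a family of arcs: place $W$ on the circle in this order, and let the arc of $v$ run from $v^+$ to $v^-$.

A triple $(a,b,c)$ of distinct sides is \emph{reversed} in a pair $(\alpha,\omega)$ if it occurs in the cyclic order $a,b,c$ in $\alpha$ and in the cyclic order $c,b,a$ in $\omega$.

\begin{lemma}
\label{lem:reversed}
In the family of arcs defined by $\alpha$, the inclusions between sides and the reversed triples of $(\alpha,\iota\alpha)$ determine each other.
Specifically, a triple is reversed if and only if one of its cyclic shifts $(a,b,c)$ satisfies
\begin{equation}
\label{eq:reversed}
b\subset a,\quad\text{and either $c\subset b$ or $c$ is incomparable with both $a$ and $b$.}
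\end{equation}
\end{lemma}

\begin{proof}
Let the circle be $\mathbb{R}/\ZZ$.
Three reals $x,y,z$, distinct modulo $1$, occur on it in this cyclic order if and only if $\lfloor y-x\rfloor+\lfloor z-y\rfloor+\lfloor z-x\rfloor$ is even.
Lift three sides to intervals whose starts satisfy $s_1<s_2<s_3<s_1+1$, and let $e_1,e_2,e_3$ be their ends.
For $i<j$, the number $\lfloor e_j-e_i\rfloor$ equals $-1$ if side $j$ lies in side $i$, equals $1$ if side $i$ lies in side $j$, and equals $0$ otherwise.
So $\alpha$ and $\omega$ disagree on three sides exactly when an odd number of the three pairs are comparable.

It remains to find the order of the starts in this case.
If $c\subset b\subset a$, it is $a,b,c$.
Suppose that $b\subset a$ is the only inclusion.
If $c$ started between the starts of $a$ and $b$, then it would either end inside $a$ or contain the rest of $a$.
This would give $c\subset a$ or $b\subset c$.
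So the order is again $a,b,c$, which proves~\eqref{eq:reversed}.

Conversely, let $a,b$ be sides of distinct vertices $u,v$.
The triple $(b,a,\iota b)$ is reversed if and only if both endpoints of $u$ lie in $b$.
Moreover, $a\subset b$ if and only if both endpoints of $u$ lie in $b$ and both endpoints of $v$ lie in $\iota a$.
Hence the reversed triples determine the inclusions.
\end{proof}

\subsection{The tree of sides}
Let $(\alpha,\omega)$ come from a normalized model of $G$, and let $s\in W$.
Cutting both orders at $s$ gives two linear orders of $W\setminus\{s\}$.
They represent the poset
$$P_s:\qquad a<b\iff (s,a,b)\text{ is reversed}.$$
By Lemma~\ref{lem:reversed}, $P_s$ can be read from the relation $\sqsubset$, so it does not depend on the model.

Take the tree of strong common intervals of the two linear orders, attach $s$ as a new leaf to its root, and forget the root.
We call the result $\TT$ the \emph{tree of sides}.
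It does not depend on $s$.
To see this, consider the partitions of $W$ into two sets that are intervals of both $\alpha$ and $\omega$.
Their parts avoiding $s$ are exactly the common intervals of the two linear orders.
Two such parts are neither nested nor disjoint exactly when the partitions cross, that is, when all four intersections of their parts are non-empty.
So the edges of $\TT$ correspond to the partitions that cross no other, and this description does not mention $s$.

The branches at an inner node $t$ are intervals of $\alpha$ and $\omega$.
Thus we obtain circular orders $\alpha_t,\omega_t$ of the neighbours of $t$.
We define the type of $t$ and the set $\Pi(t)$ as in~\eqref{eq:Pi}, with these circular orders in place of $\lambda_t,\mu_t$.
Cutting at the neighbour in the direction of $s$ gives back the linear notions.
By Theorem~\ref{thm:two_orders} applied to $P_s$, the tree $\TT$, the types, and the sets $\Pi(t)$ depend only on $G$.

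Since $\iota$ exchanges $\alpha$ and $\omega$, it extends to an automorphism of $\TT$, and $\iota\alpha_t=\omega_{\iota t}$ for every inner node $t$.
A choice of pairs $(\alpha'_t,\omega'_t)\in\Pi(t)$, one for each inner node, is \emph{symmetric} if $\iota\alpha'_t=\omega'_{\iota t}$ for all $t$.

\begin{theorem}
\label{thm:structure}
The normalized models of $G$ correspond bijectively to the symmetric choices in $\TT$.
The model of a choice is given by the circular order of the leaves determined by the orders $\alpha'_t$.
\end{theorem}

\begin{proof}
We have seen that every normalized model gives a symmetric choice, and this choice determines the model.
Conversely, a symmetric choice gives circular orders $\alpha',\omega'$ of the leaves with $\omega'=\iota\alpha'$.
A triple of leaves is reversed if and only if the corresponding triple of branches is reversed at the node where the paths between these leaves meet.
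All members of one set $\Pi(t)$ have the same reversed triples.
Hence $(\alpha',\omega')$ and $(\alpha,\omega)$ have the same reversed triples.
By Lemma~\ref{lem:reversed}, inclusion between the sides defined by $\alpha'$ is the relation $\sqsubset$.
In particular, the arcs of $u$ and $v$ are disjoint exactly when $u^+\sqsubset v^-$, that is, when $uv\notin E$.
So $\alpha'$ is a normalized model of $G$.
\end{proof}

\subsection{Symmetric choices}
From now on $\TT$ is rooted at its centre $r$.
If the centre is an edge, we first subdivide it by a new positive node.
Then $\iota r=r$.
A node $t$ is \emph{fixed} if $\iota t=t$ and \emph{moved} otherwise.
The parent of a fixed node is fixed.
At a fixed node, a pair $(\gamma,\delta)\in\Pi(t)$ is \emph{symmetric} if $\iota\gamma=\delta$.

\begin{observation}
\label{obs:symmetric}
Let $t$ be an inner node of $\TT$.
\begin{enumerate}
\item If $t$ is moved, then $(\gamma,\delta)\mapsto(\iota\delta,\iota\gamma)$ maps $\Pi(t)$ onto $\Pi(\iota t)$.
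\item If $t$ is fixed, then all members of $\Pi(t)$ are symmetric, with one exception.
The exception is that $t$ is a positive root and $\iota$ fixes none of its children.
In that case $(\gamma,\gamma)$ is symmetric exactly when $\iota$ is the half-turn of $\gamma$.
\end{enumerate}
\end{observation}

\begin{proof}
Statement (1) follows from $\iota\alpha_t=\omega_{\iota t}$ and~\eqref{eq:Pi}.
Let $t$ be fixed.
Then $(\alpha_t,\omega_t)$ is symmetric, and hence so is $(\omega_t^R,\alpha_t^R)$.
If $t$ is positive, then $\iota$ preserves the circular order $\alpha_t$, so it acts on the neighbours of $t$ as the identity or as the half-turn.
Unless $t=r$, it fixes the parent of $t$ and is therefore the identity.
\end{proof}

\section{Constructing the tree of sides}
\label{sec:construction}

We store a set $\Pi(t)$ by the type of $t$ and one of its members.

\begin{lemma}
\label{lem:construction}
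The rooted tree $\TT$, the sets $\Pi(t)$, and the action of $\iota$ on $\TT$ can be computed:
\begin{enumerate}
\item in time $\Oh{n}$, given a normalized model of $G$,
\item in logarithmic space, given $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Read $\alpha$ and $\omega$ from the model, cut them at any side, and apply Theorem~\ref{thm:two_orders}(3).
Root the tree at its centre and extend $\iota$ from the leaves upwards.

(2) The relation $\sqsubset$ is defined by a first-order formula, and so is $P_s$, by~\eqref{eq:reversed}.
Hence $P_s$ is computable in logarithmic space.
So is the modular decomposition tree of its comparability graph, by a theorem of Gru{\ss}ien~\cite{Gru19}.
This gives $\TT$ and the types.
At a positive node we take any order of the children.
At a negative node the children form a chain in $P_s$, which gives the only member of $\Pi(t)$.

At a prime node we need a transitive orientation $\prec$ of the incomparability graph of the children.
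Consider the graph whose vertices are the ordered pairs of incomparable children.
Join $(a,b)$ to $(a,b')$, and $(b,a)$ to $(b',a)$, whenever $b$ and $b'$ are comparable.
By Gallai's theorem~\cite{Gal67}, this graph has two components, which are the two transitive orientations.
We find one by Reingold's algorithm~\cite{Rei08}.
The orders ${<}\cup{\prec}$ and ${>}\cup{\prec}$ then form a member of $\Pi(t)$.

The centre of a tree is computable in logarithmic space.
Finally, if the paths between leaves $a,b,c$ meet at $t$, then the paths between $\iota a,\iota b,\iota c$ meet at $\iota t$.
\end{proof}

\section{Canonization of a circular-arc graph}
\label{sec:canonization}

Complete graphs are handled trivially.
For any other circular-arc graph, let $G$ be its reduced graph, with the multiplicities $\mult(v)$.
By Theorem~\ref{thm:structure}, our task is to make a symmetric choice in $\TT$ canonically.
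At every inner node other than the root we cut the circular orders at the parent, so the members of $\Pi(t)$ become pairs $(\lambda,\mu)$ of linear orders of the children.
We write $\lambda(c)$ and $\mu(c)$ for the positions of a child~$c$.

\subsection{Ranks}
We first encode the subtrees of $\TT$, with their sets $\Pi(t)$, by unordered coloured trees.
Colour the leaf $v^{\pm}$ by its sign and by $\mult(v)$.
Colour each inner node by its type and by whether it is fixed.
If $t\neq r$ is negative or prime and has $k$ children, take $(\lambda,\mu)\in\Pi(t)$ and put
$$d(c)=\lambda(c)-\mu(c),\qquad e(c)=\lambda(c)+\mu(c)-k-1$$
for each child $c$.
These numbers determine $(\lambda,\mu)$.
Passing to $(\mu^R,\lambda^R)$ preserves $d$ and negates $e$, and at a negative node $e$ vanishes.
For the children of the root and of positive nodes put $d=e=0$.

Let $\DD$ be the following tree.
Every inner node $t$ of $\TT$ gets three new children, one for each of the cases $e<0$, $e=0$, and $e>0$.
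The first and the third get the same colour, and the second gets another.
Every old child $c$ of $t$ is attached to the appropriate one of them through a new node coloured $(d(c),|e(c)|)$.

The tree $\DD$ has $\Oh{n}$ nodes and does not depend on which members of the sets $\Pi(t)$ were taken.
Let $t,t'$ be inner nodes of $\TT$ other than the root.
An isomorphism between their subtrees in $\DD$ preserves $d$ on their children and preserves $e$ up to a common sign.
It therefore maps $\Pi(t)$ onto $\Pi(t')$.
We compute the ranks of $\DD$ by Theorem~\ref{thm:ranks}.

\subsection{The canonical choice}
For $t\neq r$, the \emph{code} of $(\lambda,\mu)\in\Pi(t)$ is the sequence of the pairs $(\mu(c),\rank(c))$, where $c$ runs through the children in the order $\lambda$.
At the root, take a symmetric member of $\Pi(r)$ and a starting point of its first order.
This gives an enumeration $c_0,\dots,c_{k-1}$ of the children, indexed by $\ZZ_k$.
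Its \emph{code} is the sequence of the pairs $(o_i,\rank(c_i))$, where $0\leq o_i<k$ and $\iota c_i=c_{i+o_i}$.

We make the choice from the top down, comparing codes lexicographically and breaking ties arbitrarily.
\begin{itemize}
\item At the root and at every other fixed node, choose an option with the least code.
\item The moved children of a fixed node come in pairs $\{c,\iota c\}$.
In each pair, declare the child that comes first in the chosen enumeration, and all its descendants, to be \emph{leading}.
\item At a leading inner node $t$, choose a pair $(\lambda,\mu)$ with the least code, and choose $(\iota\mu,\iota\lambda)$ at $\iota t$.
\end{itemize}
By Observation~\ref{obs:symmetric}, the choice is symmetric.
List the leaves depth-first, using the enumeration at the root and the first chosen order at every other node.
By Theorem~\ref{thm:structure}, this list is a model of $G$.

Replace each letter $v^+$ by the starts of the $\mult(v)$ twins that $v$ represents, and each letter $v^-$ by their ends, in the same order.
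Put the starts of the universal vertices at the beginning of the word and their ends, in the same order, at the end.
Finally, number the vertices by their first occurrences.
The result is a model of the input graph.

\begin{claim}
\label{claim:canonical}
Isomorphic graphs receive the same word.
\end{claim}

\begin{proof}
Let $G$ and $H$ be the reduced graphs of two isomorphic graphs.
An isomorphism between them that respects multiplicities induces an isomorphism $\TT_G\to\TT_H$ which preserves the colours and the sets $\Pi(t)$ and commutes with $\iota$.
It also induces an isomorphism $\DD_G\to\DD_H$, which preserves ranks.
So the codes chosen at the roots are equal.
Moreover, nodes of the two trees with equal depths and ranks have isomorphic subtrees in $\DD_G$ and $\DD_H$, and every isomorphism between these subtrees preserves ranks.

Let $t\in\TT_G$ and $t'\in\TT_H$ be non-root nodes of equal depth and rank, either both fixed or both leading.
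We show by induction on the height that there is an isomorphism between their subtrees which preserves the colours of leaves and both chosen orders at every node, and which commutes with $\iota$ if $t,t'$ are fixed.

For leaves this is clear.
For inner nodes, $\Pi(t)$ and $\Pi(t')$ have the same set of codes, so the chosen codes are equal.
Match the children of $t$ and $t'$ by their positions in $\lambda$.
This matching preserves $\mu$ and the ranks.
If $t,t'$ are leading, we apply induction to the matched children.
If they are fixed, then $\iota$ maps the $i$-th child in $\lambda$ to the $i$-th child in $\mu$, so the matching commutes with $\iota$.
It therefore matches fixed children with fixed ones and leading children with leading ones.
To these we apply induction.
If $f$ is the isomorphism obtained below a leading child $c$, we use $\iota f\iota$ below $\iota c$.
This completes the induction.

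The argument for fixed nodes also applies to the roots, whose code records the action of $\iota$ on the children.
We obtain a bijection between the two lists of leaves that preserves their order, the signs, the multiplicities, and $\iota$.
As the numbers of universal vertices also agree, the words are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Lemmas~\ref{lem:normalization} and~\ref{lem:construction} and Theorem~\ref{thm:ranks} give $\TT$ and the ranks in time $\Oh{n}$.
At a negative or prime node other than the root there are at most two codes to compare.
At a negative or prime root we need the least cyclic shifts of at most two sequences, which take linear time by~\cite{Boo80}.
At a positive node the least code is obtained by sorting the children by rank, except at the exceptional root of Observation~\ref{obs:symmetric}.
There we sort the pairs $\{c,\iota c\}$ by their smaller and then their larger rank.
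We list one member of smaller rank from each pair, and then their images in the same order.
One radix sort serves all positive nodes, and the remaining steps are traversals of $\TT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
The reduced graph, $\TT$, $\DD$, and the ranks are computable in logarithmic space, by Lemma~\ref{lem:construction} and Theorem~\ref{thm:ranks}.
An option with the least code can be found at each node separately, by sorting or by comparing $\Oh{n}$ candidates; ties are broken by the input order.
To decide whether a moved node is leading, we walk up to its highest moved ancestor and inspect the choice at the parent of that ancestor.
Two leaves are compared at their lowest common ancestor.
So the procedure is a composition of a constant number of logspace computations.

On an arbitrary graph we run it within its time and space bounds.
We accept if and only if it produces a model of the input, which is checked in logarithmic space.

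Recognition and isomorphism of interval graphs are $\LOG$-hard~\cite{KKLV11}.
Interval graphs are circular-arc graphs, and a graph is an interval graph if and only if adding an isolated vertex to it gives a circular-arc graph.
So both problems are $\LOG$-hard for circular-arc graphs.
\end{proof}

\section{The Weisfeiler--Leman dimension}
\label{sec:wl}

The two-dimensional Weisfeiler--Leman algorithm colours each ordered pair $(x,y)$ of vertices according to whether $x,y$ are equal, adjacent, or neither.
It then repeatedly refines the colour of $(x,y)$ by the multiset, over all $z$, of the pairs of colours of $(x,z)$ and $(z,y)$.
It \emph{distinguishes} two graphs if at some stage some colour occurs in them a different number of times.
The one-dimensional algorithm, colour refinement, does not distinguish the circular-arc graphs $C_6$ and $2K_3$.
So only the first statement of Theorem~\ref{thm:wl} needs a proof.

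Fix a circular-arc graph $G$, not necessarily reduced, and an arbitrary graph $H$ that is not distinguished from $G$.
A relation $R$ on $V(G)$ is \emph{definable} if it is a union of classes of the stable colouring.
Its \emph{counterpart} $R'$ is the union of the classes of the same colours in $H$.
A \emph{fiber} is a set $C$ of vertices such that $\{(x,x):x\in C\}$ is a colour class; it has a counterpart $C'$ as well.
We use the following standard properties of coherent configurations; see~\cite{CP19}.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The identity, the edge relation, and the products of two fibers are definable.
Definable relations are closed under Boolean operations, under converse, and under forming, from $R_1,R_2$ and a number $k$, the set of pairs $(x,y)$ with exactly $k$ vertices $z$ such that $xR_1z$ and $zR_2y$.
In particular they are closed under composition.
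The map $R\mapsto R'$ commutes with these operations, preserves cardinalities, and takes the identity and the edge relation of $G$ to those of $H$.
\item\label{W2} For a definable $R$ and a fiber $C$, all the numbers $|R(x)|$ with $x\in C$ and $|R'(x')|$ with $x'\in C'$ are equal.
\end{enumerate}

\subsection{Systems of cyclic sorts}
A \emph{sort} $S$ is the quotient of a fiber by a definable equivalence relation, together with an identification of this quotient with $\ZZ_{|S|}$.
The identification need not be definable.
Its counterpart $S'$ is the corresponding quotient in $H$, which carries no such identification.
We allow several disjoint copies of a sort.
A relation between sorts is definable if its preimage in $V(G)^2$ is.

By~\ref{W2}, all classes of the equivalence relation and of its counterpart have the same size.
So~\ref{W1} and~\ref{W2} hold for relations between sorts too.
In particular:
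\begin{itemize}
\item the classes of a definable partition of a sort have equal sizes,
\item a subset of a sort that is the domain of a definable relation is empty or the whole sort,
\item the counterpart of a definable map or bijection is a map or bijection, and equations between compositions carry over to the counterparts.
\end{itemize}

A \emph{block map} is a map $\ZZ_{bm}\to\ZZ_m$ of the form $x\mapsto\lfloor(x+a)/b\rfloor$.
For $b=1$ we call it a \emph{rotation}, even if it joins two different sorts.
Compositions of block maps are block maps.
A \emph{window of width $k$} between two sorts of the same size $m$ is a relation
$$\{(x,y):y-x\in\{a,a+1,\dots,a+k-1\}\}.$$
A \emph{link} is a window of width $2$ with $m\geq3$.
The \emph{rim} of a sort of size at least $3$ is the relation $\{(x,y):y-x=\pm1\}$.

\begin{definition}
A \emph{system} consists of finitely many sorts and finitely many definable block maps, links, and rims on them.
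A \emph{solution} is a family of bijections $h_S:S\to S'$, one for each sort, that takes every relation of the system to its counterpart.
\end{definition}

We will prove that every system has a solution.
The next lemma deals with the parts of a system that are rigid cycles.

\begin{lemma}
\label{lem:cycle}
Let $Z$ be a sort, or the disjoint union of two sorts.
Suppose that $Z$ is the vertex set of a definable cycle of length $\ell\geq3$, which alternates between the sorts if there are two.
Let $\mathcal R$ be a family of definable relations on $Z$, invariant under the turns of the cycle that preserve the sorts.
Then some sort-preserving bijection $Z\to Z'$ takes every $R\in\mathcal R$ to $R'$.
\end{lemma}

\begin{proof}
The relations $D_j$ of being at distance $j$ on the cycle are obtained from it by the operations in~\ref{W1}.
So the counterpart of the cycle is a connected $2$-regular graph on $\ell$ vertices, that is, a cycle.
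Its distance relations are the $D'_j$, and it alternates between the sorts if there are two.
Number the vertices of $Z$ along the cycle by $\ZZ_\ell$.

Suppose that every $R\in\mathcal R$ contains $(x,x-j)$ whenever it contains $(x,x+j)$.
Then every $R$ is a union of restrictions of the relations $D_j$ to sorts, and any sort-preserving isomorphism between the cycles works.

Otherwise, after possibly reversing the numbering, there are $R\in\mathcal R$, a sort $X$, and $0<j<\ell/2$ such that the pairs of $R\cap D_j$ starting in $X$ are exactly the pairs $(x,x+j)$.
The vertex $x+1$ is the only neighbour of $x$ at distance $j-1$ from $x+j$.
Hence the successor map $x\mapsto x+1$ is definable on $X$.
If there is a second sort, the remaining edges of the cycle define the successor map on it.
The counterpart of the successor map is an orientation of the cycle $Z'$ as a directed cycle.
Every $R\in\mathcal R$ is a union of restrictions of powers of the successor map to sorts.
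So any sort-preserving isomorphism between the directed cycles works.
\end{proof}

\begin{proposition}
\label{prop:system}
Every system has a solution.
\end{proposition}

\begin{proof}
We use induction on the largest size $N$ of a sort, and then on the number of sorts of size $N$.
Maps onto one-element sorts are respected by all bijections, so we discard them.
We may assume $N\geq2$.

\smallskip
\emph{Step 1: rotations between different sorts.}
Suppose that a rotation $f:S\to U$ joins two different sorts of size $N$.
Transfer all relations at $U$ to $S$ along $f$, and delete $U$.
The result is a system, and its solution extends by $h_U=f'h_Sf^{-1}$.
So we may assume that there is no such rotation.

\smallskip
\emph{Step 2: links.}
Suppose that a link $\Lambda$ joins sorts $S,U$ of size $N$, possibly equal.
Then neither has a block map to a smaller sort.
Indeed, given such a map $f$ on $S$, consider the elements of $U$ whose two $\Lambda$-neighbours have the same image under $f$.
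They form a definable subset of $U$ that is neither empty nor all of $U$, which is impossible.
It follows that the set $\mathcal K$ of sorts reachable from $S$ by links is joined by no relation to the rest of the system.
The rest has a solution by induction, so it remains to solve $\mathcal K$.

Take disjoint copies $S_0,U_0$ of $S,U$.
The link $\Lambda$ makes $Z=S_0\cup U_0$ a cycle of length $2N$.
We claim that every sort in $\mathcal K$ has a definable rotation onto $S_0$ or $U_0$.
This holds for~$S$.
If $X$ has a definable rotation onto $S_0$ and $Y$ is linked to $X$, then composition gives a definable link between $Y$ and $S_0$.
Each $y\in Y$ has the same two neighbours in $S_0$ as exactly one element of $U_0$, and this defines a rotation $Y\to U_0$.
The case of $U_0$ is symmetric, and the claim follows.

Transfer all relations of $\mathcal K$ to $Z$ along these rotations.
They are invariant under adding $1$ simultaneously in $S_0$ and $U_0$.
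Lemma~\ref{lem:cycle} gives a bijection $Z\to Z'$, which we transfer back to a solution of $\mathcal K$.
So we may assume that no sort of size $N$ has a link.

\smallskip
\emph{Step 3: removing a sort.}
Let $S$ be a sort of size $N$.
The relations at $S$ are now rotations of $S$ itself, block maps to smaller sorts, and possibly the rim.
Let $\Gamma$ be the group generated by these rotations.
Its elements are definable, and $\gamma\mapsto\gamma'$ is an action of $\Gamma$ on $S'$.

Consider the definable partitions of $S$ into at least two intervals of $\ZZ_N$, each of size at least $2$.
The \emph{cut set} of such a partition is the set of the first elements of its intervals.
As the intervals have equal sizes, it is a coset of a proper subgroup of $\ZZ_N$.
Let $\mathcal A$ be the family of all these cut sets.
It is invariant under $\Gamma$.
Each member of $\mathcal A$ gives a definable block map from $S$ onto a new, smaller sort, and each block map from $S$ to a smaller sort of the system has its cut set in $\mathcal A$.
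If the cut set of a block map $f$ is contained in that of a block map $p$, then $f=gp$ for a block map $g$, which is definable if $f$ and $p$ are.

Two intervals of size at most $N/2$ intersect in an interval or not at all.
So the common refinement of two of our partitions is again a definable partition into intervals.
This gives the key property
\begin{equation}
\label{eq:union}
A,B\in\mathcal A\quad\Longrightarrow\quad A\cup B\in\mathcal A\ \text{ or }\ A\cup B=\ZZ_N.
\end{equation}
We distinguish three cases.

\smallskip
\emph{Case 1: $\mathcal A$ is empty.}
Then $S$ is joined to no other sort, and we solve it separately.
If its rim is in the system, we apply Lemma~\ref{lem:cycle}.
Otherwise only $\Gamma$ has to be respected.
It acts freely on $S$, and hence on $S'$.
As $|S|=|S'|$, there is an equivariant bijection.

\smallskip
\emph{Case 2: $A_0\cup A_1=\ZZ_N$ for some $A_0,A_1\in\mathcal A$.}
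Both sets have at most $N/2$ elements, so they are the two cosets of $2\ZZ_N$.
Let $p_0:S\to U_0$ and $p_1:S\to U_1$ be the corresponding block maps onto new sorts of size $N/2$.
For any $A\in\mathcal A$, property~\eqref{eq:union} shows that $A\cup A_0$ is $A_0$ or $\ZZ_N$.
Thus $A\subseteq A_0$ or $A=A_1$.

Consequently, each block map from $S$ to a smaller sort of the system, and each map $p_i\gamma$ with $\gamma\in\Gamma$, has the form $gp_j$ for some $j\in\{0,1\}$ and some definable block map $g$.
Replace $S$ by $U_0$ and $U_1$, equipped with all these maps $g$.
The relation $\Lambda=\{(p_0x,p_1x):x\in S\}$ is a definable link if $N\geq6$, and then we add it to the system.
If $N=4$, then $\Lambda=U_0\times U_1$.

By induction the new system has a solution, and in both cases it maps $\Lambda$ onto $\Lambda'$.
The map $x\mapsto(p_0x,p_1x)$ is a bijection $S\to\Lambda$, and by~\ref{W1} its counterpart is a bijection $S'\to\Lambda'$.
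So there is a unique bijection $h_S$ with $p'_ih_S=h_{U_i}p_i$ for $i=0,1$.
It respects all maps $gp_j$.
In particular it respects $p_0\gamma$ and $p_1\gamma$, which together determine $\gamma$.
It also respects the rim, which consists of the pairs of distinct elements identified by $p_0$ or by $p_1$.

\smallskip
\emph{Case 3: neither of the above.}
We first check that the rim of $S$ is not in the system.
Suppose it is, and take a partition with cut set in $\mathcal A$.
The elements that have both rim-neighbours in their own interval form a definable proper subset of $S$, so there are none.
Hence the intervals are pairs.
The remaining edges of the rim form a second definable partition into pairs, which puts us in Case~2.

By~\eqref{eq:union}, the family $\mathcal A$ has a largest member, and this member is invariant under $\Gamma$.
Let $p:S\to U$ be the corresponding block map onto a new sort, and call the preimages of the elements of $U$ \emph{blocks}.
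Every block map from $S$ to a smaller sort of the system has the form $gp$.
Every $\gamma\in\Gamma$ induces a definable rotation $\bar\gamma$ of $U$.
Replace $S$ by $U$, equipped with all these maps $g$ and $\bar\gamma$, and take a solution of the new system.

A non-trivial rotation of $\ZZ_N$ fixes no proper interval, so $\Gamma$ acts freely on the blocks.
Pick one block $B$ from each orbit.
Map it by any bijection onto the block $h_U(B)$ of $S'$, which has the same size.
Extend this by $h_S(\gamma x)=\gamma'h_S(x)$.
The extension is well defined because the action on blocks is free.
Since $h_U$ respects the maps $\bar\gamma$, it sends each block $B$ bijectively onto $h_U(B)$.
So $h_S$ is a bijection that respects $\Gamma$ and $p$, and hence all the maps $gp$.
\end{proof}

\subsection{From circular-arc graphs to systems}
Fix any model of $G$.
The twin relation is definable by~\ref{W1}, and its counterpart is the twin relation of $H$.
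For each fiber $C$, let $S_C$ be the quotient of $C$ by this relation.
Represent each element of $S_C$ by the arc of one of its vertices, and enumerate $S_C$ in the clockwise order of the starts of these arcs.
None of these arcs contains another.
Indeed, an inclusion of arcs gives $N[u]\subseteq N[v]$, and since all vertices of $C$ have the same degree, $u$ and $v$ would be twins.

\begin{lemma}
\label{lem:window}
Let $S,U$ be two of the sorts $S_C$, possibly equal, and let $R\subseteq S\times U$ be the relation of being equal or adjacent.
If $R$ is neither empty nor all of $S\times U$, then there are definable block maps $p:S\to\bar S$ and $q:U\to\bar U$ and a definable window $\Omega\subsetneq\bar S\times\bar U$ such that
$$(x,y)\in R\iff(px,qy)\in\Omega.$$
\end{lemma}

\begin{proof}
Lift the arcs of $S$ and $U$ to the real line, and index the lifts in each family by $\ZZ$ in the order of their starts.
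In each family the ends then come in the same order.
So the lifts from $U$ that meet the $i$-th lift from $S$ have consecutive indices.
The first of these indices, $a(i)$, is non-decreasing in $i$ and satisfies $a(i+|S|)=a(i)+|U|$.
By~\ref{W2}, all sets $R(i)$ have the same size $k$, where $0<k<|U|$.
Hence
$$R(i)=\{a(i),\dots,a(i)+k-1\}\pmod{|U|}.$$
The definable partition of $S$ according to the set $R(i)$ thus consists of intervals.
They have equal sizes, so they define a block map $p$.
Symmetrically, the partition of $U$ according to $R^{-1}(j)$ defines a block map $q$.

Let $A\subseteq\ZZ_{|U|}$ be the set of residues of the numbers $a(i)$, so that $|A|=|\bar S|$.
When we pass from $j-1$ to $j$, the set $R^{-1}(j)$ gains the elements $i$ with $a(i)\equiv j$ and loses those with $a(i)+k\equiv j$.
These two sets are disjoint, and by~\ref{W2} they have the same size.
Hence $A+k=A$, and the blocks of $q$ begin exactly at the elements of $A$.
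It follows that $|\bar U|=|\bar S|$ and that each $R(i)$ is a union of the same number of consecutive blocks of $q$.
The first of these blocks advances by one whenever $p(i)$ does.
So $R$ induces a window between $\bar S$ and $\bar U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wl}]
We build a system, starting with the sorts $S_C$.
For each relation $R$ as in Lemma~\ref{lem:window} we add new sorts $\bar S,\bar U$ and the maps $p,q$.
Let $m=|\bar S|$, and let $k$ be the width of $\Omega$.
If $k=1$ or $k=m-1$, then $\Omega$ or its complement is a rotation, and we add this rotation.

Suppose that $2\leq k\leq m-2$.
Two elements $x,z\in\bar S$ are consecutive if and only if $|\Omega(x)\cap\Omega(z)|=k-1$.
So the rim of $\bar S$ is definable, and we add it.
If $k\geq3$, the relation $\Omega^-$ given by
$$\Omega^-(x)=\Omega(x-1)\cap\Omega(x)\cap\Omega(x+1)$$
is a definable window of width $k-2$, and
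$$\Omega(x)=\Omega^-(x-1)\cup\Omega^-(x)\cup\Omega^-(x+1).$$
Repeating this step, we reach a rotation or a link, and we add it.

In every case, $R$ is obtained from relations of the system by the operations in~\ref{W1}.
By Proposition~\ref{prop:system} the system has a solution, and this solution takes each such $R$ to $R'$.
It also respects the empty and the full relations between the sorts $S_C$.
Thus the bijections $S_C\to S'_C$ preserve adjacency and non-adjacency.
Corresponding elements of $S_C$ and $S'_C$ are sets of twins of equal size.
Mapping them onto each other arbitrarily gives an isomorphism from $G$ to $H$.
\end{proof}

\end{document}
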